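\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\f}{{\mathfrak f}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\tc}{{\mathfrak N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A short proof of the local Euler-Maclaurin expansion]
{A short proof of the local asymptotic Euler-Maclaurin expansion
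over a semi-rational polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berline and Vergne expanded the Riemann sums of a smooth function over a
semi-rational polyhedron in terms of integrals of normal derivatives over the
faces, with step-polynomial coefficients. We prove their theorem by one
induction on the dimension and the number of defining inequalities. If the
function is flat at the apex of a cone, it splits into pieces for each of which
one inequality can be erased. Any function becomes flat after subtracting
finitely many exponentials, and for an exponential the expansion is the
definition of the $\mu$ function. The regularity of $\mu$, on which earlier
proofs rest, comes out of the same argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a polyhedron $\p\subseteq\R^d$ of dimension $\ell$, cut out by
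inequalities with integral linear parts and arbitrary real constant terms. Such
a polyhedron is called \emph{semi-rational}. For a test function $h$, we are
concerned with the behavior, for large real $t$, of
$$
\la R_t(\p),h\ra=\frac1{t^\ell}\sum_{x\in t\p\cap\Z^d}h\Bigl(\frac xt\Bigr).
$$
When $\p=[a,+\infty[$, the answer is the formula of Euler and Maclaurin,
\begin{equation}\label{eq:dim1}
\la R_t(\p),h\ra\sim\int_a^\infty h(x)\,dx
-\sum_{k\geq1}\frac1{t^k}\frac{B_k(\{-ta\})}{k!}h^{(k-1)}(a),
\end{equation}
where $B_k$ is the Bernoulli polynomial and $\{\cdot\}$ the fractional part.

N.~Berline and M.~Vergne \cite[Theorems 5.12 and 6.10]{BV15} extended
\eqref{eq:dim1} to every semi-rational $\p$. Once a scalar product is fixed,
the coefficient of $t^{-k}$ is, in exactly one way, a sum over the faces $\f$
of integrals $\int_\f D_{k,\f,t}\,h$, where $D_{k,\f,t}$ is homogeneous of
order $k+\dim\f-\ell$, differentiates only in directions normal to $\f$, and
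depends on $t$ through step-polynomials. Its symbol is a homogeneous component
of the $\mu$ function of the transverse cone of $t\p$ along $t\f$. The purpose
of this article is to give a short proof of this whole statement
(Theorem~\ref{th:main}).

\bigskip

The method can be seen on the half-line. If $h$ vanishes to high order at $a$,
we replace it by $0$ to the left of $a$. The result is still highly
differentiable, so its Riemann sum over the whole line is very close to its
integral. If $h$ is a decreasing exponential, the Riemann sum is a geometric
series. These two cases suffice, because any Taylor polynomial at $a$ can be
matched by a linear combination of exponentials.

In higher dimension, let $\p=\{u_1\geq0,\dots,u_r\geq0\}$. If $\p$ contains a
line, we sum along that line and lower the dimension. Otherwise the affine
forms $u_j$ have at most one common zero, and we multiply $h$ by the functions
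$$
\frac{\max(u_j,0)^{n+1}}{|u_1|^{n+1}+\dots+|u_r|^{n+1}},\qquad 1\leq j\leq r,
$$
whose sum is $1$ on $\p$ away from that zero. If $h$ is flat at the common
zero, or if there is none, the products are of class $C^n$. The $j$th product
vanishes where $u_j\leq0$, so in summing it we may erase the $j$th inequality.
We are left with exponentials on a pointed cone. For these, the expansion is
the recursion by which $\mu$ is defined.

This recursion only defines $\mu$ as a meromorphic function, and one has to
know that its homogeneous components are polynomials. This now requires no
separate argument. The contribution of the apex is a linear function of a
finite jet of $h$, and the jet of $\e^{\la\xi,x\ra}$ at $0$ is polynomial in
$\xi$.

\bigskip

Let us compare with earlier proofs. V.~Guillemin and S.~Sternberg \cite{GS}
obtained an expansion in terms of Todd operators. The form with normal
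derivatives is due to T.~Tate \cite{Tate} for lattice polytopes and integral
$t$; see also Y.~Le~Floch and \'A.~Pelayo \cite{LP}. Tate subdivides into
unimodular cones and relies on \cite{BV07}, where $\mu$ is introduced and is
proved to be holomorphic by way of a valuation property. That construction was
extended by S.~Garoufalidis and J.~Pommersheim \cite{GP}, and recast as a
renormalization by L.~Guo, S.~Paycha and B.~Zhang \cite{GPZ}. The proof in
\cite{BV15} has an analytic half (Formula \eqref{eq:dim1}, unimodular
subdivisions, Fourier transforms as boundary values) and an algebraic half (a
structure theorem for rational functions with poles on hyperplanes, and
residues of generating functions). More recently, Brandolini, Colzani,
Gariboldi, Gigante and Monguzzi \cite{BCGGM} treated sums weighted by solid
angles, by means of the Poisson formula.

We use none of these tools. Our only use of a triangulation is the classical
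one which shows that the generating functions of a cone are meromorphic, and
this is needed to define $\mu$ at all. Real $t$, unbounded or non-simple
polyhedra, and polyhedra of lower dimension are handled together, as are
functions with finitely many derivatives.

Several ingredients are borrowed, although they are proved again here.
Averaging along a line and the face-by-face proof of uniqueness follow
\cite{BV15}. The step-polynomial property in Lemma~\ref{lem:M} is from
\cite{BBDKV}. Tate \cite[\S1.4]{Tate} tests an expansion, already known to
exist, on exponentials in order to identify its operators; we use exponentials
to prove that it exists. In one variable, subtracting explicitly summable
functions to remove the behavior at an end-point is an old device (compare
\cite{Zagier}). What seems to be new is the erasing of inequalities, and the
deduction from it of both the expansion and the regularity of $\mu$. We do not
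address the question, left open in \cite{BV15}, of a closed formula for the
remainder.

\section{Notations and preliminaries}

\subsection{Conventions}
Let $V$ be a real vector space of dimension $d$, with a lattice $\Lambda$ and a
Euclidean scalar product $\la\cdot,\cdot\ra$, which need not be rational. We
identify $V^*$ with $V$, so that the dual lattice $\Lambda^*$ lies in $V$. A
polynomial $P$ on $V$ defines a constant coefficient operator $P(\partial)$ by
$P(\partial)\e^{\la\xi,x\ra}=P(\xi)\e^{\la\xi,x\ra}$.

We write $\CC^n(V)$ for the space of functions of class $C^n$ whose derivatives
of order $0,\dots,n$ are $O(|x|^{-d-1})$ at infinity. It contains the test
functions, that is, the smooth functions with compact support.

\subsection{Polyhedra, transverse cones}\label{sec:faces}
A semi-rational polyhedron will always be given with a list of inequalities,
\begin{equation}\label{eq:p}
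\p=\{x\in V: u_j(x)\geq0,\ 1\leq j\leq r\},\qquad u_j(x)=\la\gamma_j,x\ra-b_j,
\end{equation}
where $\gamma_j\in\Lambda^*\setminus\{0\}$ and $b_j\in\R$. We call it a
\emph{pointed cone} if all $b_j$ are zero and the $\gamma_j$ span $V$.

Two points of $\p$ lie in the relative interior of the same face $\f$ exactly
when the same forms $u_j$ vanish at them. Let $J(\f)$ be the set of indices of
these forms. The linear space $\lin(\f)$ parallel to $\f$ is the orthogonal
complement of
$$
N_\f=\operatorname{span}(\gamma_j:j\in J(\f)).
$$
Integrals over $\f$ are taken for the Lebesgue measure normalized by the
lattice $\Lambda\cap\lin(\f)$. Let $\pi_\f$ be the orthogonal projection on
$N_\f$. We give $N_\f\cong V/\lin(\f)$ the lattice $\pi_\f\Lambda$, whose dual
is $\Lambda^*\cap N_\f$. A function on $N_\f$ is viewed as a function on $V$
through $\pi_\f$. If $P$ is a polynomial on $N_\f$, the operator $P(\partial)$
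is said to be \emph{normal} to $\f$.

The \emph{transverse cone} of $\p$ along $\f$ is
$$
\tc(\p,\f)=\{y\in N_\f:u_j(y)\geq0,\ j\in J(\f)\}=a_\f+\cc_\f,
$$
where $a_\f$ is the point $\pi_\f(\f)$ and $\cc_\f\subseteq N_\f$ is the
pointed cone given by $\la\gamma_j,y\ra\geq0$, $j\in J(\f)$. Note that $N_\f$,
$a_\f$, $\cc_\f$ and the normalization of the measure depend only on the forms
$u_j$ with $j\in J(\f)$.

\subsection{Step-polynomials}
A \emph{step-polynomial} in $t\in\R$ is a polynomial in finitely many functions
$\{ct\}$, $c\in\R$. We denote by $\CQ(V)$ the algebra of polynomials in the
functions $s\mapsto\{\la\gamma,s\ra\}$ on $V$, with $\gamma\in\Lambda^*$. Its
elements are bounded and $\Lambda$-periodic, and $\CQ(N_\f)\subseteq\CQ(V)$. If
$F\in\CQ(V)$ and $a\in V$, then $F(ta)$ is a step-polynomial in $t$.

\subsection{Generating functions and $\mu$ function of a pointed cone}
Let $\CM$ be the ring of germs at $0$ of the form $g/q$, with $g$ holomorphic
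and $q$ a product of nonzero linear forms on $V$. Expanding $g$ in its Taylor
series, we write $F\in\CM$ as $\sum_mF_{[m]}$, where $F_{[m]}$ is a rational
function, homogeneous of degree $m\in\Z$.

Let $\cc\subseteq V$ be a pointed cone. The set
$$
U=\{\xi\in V:\la\xi,x\ra<0\text{ for all }x\in\cc\setminus\{0\}\}
$$
is open and contains $-\sum_j\gamma_j$. For $\xi\in U$, $s\in V$ and a face
$\f$ of $\cc$, put
$$
S(s+\cc)(\xi)=\sum_{x\in(s+\cc)\cap\Lambda}\e^{\la\xi,x\ra},\qquad
I(\f)(\xi)=\int_\f\e^{\la\xi,x\ra},
$$
$$
M(s,\cc)(\xi)=\e^{-\la\xi,s\ra}S(s+\cc)(\xi)
=\sum_{x\in\cc\cap(\Lambda-s)}\e^{\la\xi,x\ra}.
$$
A triangulation writes $\cc$ as a finite disjoint union of sets
$\sum_{i=1}^k\R_{>0}v_i$, with $v_1,\dots,v_k\in\Lambda\cap\cc$ linearly
independent. Such a set contributes
$$
\Bigl(\sum_{x\in\Lambda\cap(s+\sum_i]0,1]v_i)}\e^{\la\xi,x\ra}\Bigr)
\prod_{i=1}^k\frac1{1-\e^{\la\xi,v_i\ra}}
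$$
to $S(s+\cc)$, and the integral of $\e^{\la\xi,x\ra}$ over it is a constant
multiple of $\prod_i\la\xi,v_i\ra^{-1}$. So $S(s+\cc)$ and $M(s,\cc)$ belong to
$\CM$ and have no component of degree $<-d$, while $I(\f)$ is homogeneous of
degree $-\dim\f$. None of the denominators vanishes on $U$.

\begin{definition}[\cite{BV07}]
The germ $\mu(s+\cc)\in\CM$ is defined, by recursion on $\dim V$, by
\begin{equation}\label{eq:mu}
\mu(s+\cc)=M(s,\cc)-\sum_{\f\neq\{0\}}\mu(\pi_\f s+\cc_\f)\,I(\f),
\end{equation}
where $\f$ runs over the nonzero faces of $\cc$.
\end{definition}

If $\cc=\{0\}$, the sum is empty, so $\mu(s+\{0\})$ is $1$ for $s\in\Lambda$
and $0$ otherwise. We assume nothing about $\mu$ beyond \eqref{eq:mu}.

\begin{example}\label{ex:line}
For $V=\R$ and $\Lambda=\Z$,
$$
\mu(s+\R_{\geq0})(\xi)=\frac{\e^{\{-s\}\xi}}{1-\e^\xi}+\frac1\xi
=-\sum_{m\geq0}\frac{B_{m+1}(\{-s\})}{(m+1)!}\,\xi^m.
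$$
\end{example}

\begin{lemma}\label{lem:M}
Fix $\xi\in U$. The functions $s\mapsto M(s,\cc)_{[m]}(\xi)$ belong to
$\CQ(V)$. For every integer $k$, uniformly in $s\in V$ and $t\geq1$,
$$
M(s,\cc)(\xi/t)=\sum_{-d\leq m<k}t^{-m}M(s,\cc)_{[m]}(\xi)+O(t^{-k}).
$$
\end{lemma}

\begin{proof}
Let $\bar s$ be obtained from $s$ by taking the fractional parts of its
coordinates in a basis of $\Lambda$. Then $M(s,\cc)=M(\bar s,\cc)$, and
$(\bar s+\cc)\cap\Lambda$ is the set of $x\in\Lambda$ such that
$\la\gamma_j,x\ra\geq\kappa_j(s)$ for all $j$, where
$$
\kappa_j(s)=\lceil\la\gamma_j,\bar s\ra\rceil
=\la\gamma_j,\bar s\ra+\{-\la\gamma_j,s\ra\}.
$$
The $\kappa_j$ are integer-valued elements of $\CQ(V)$, so the vector
$\kappa=(\kappa_j)$ takes finitely many values
$\kappa(s_1),\dots,\kappa(s_p)$. By Lagrange interpolation, the indicator
$\chi_i$ of the set $\{\kappa=\kappa(s_i)\}$ is a polynomial in the $\kappa_j$,
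hence lies in $\CQ(V)$. Now
$$
M(s,\cc)(z\xi)=\e^{-z\la\xi,\bar s\ra}\sum_{i=1}^p\chi_i(s)\,
S(\bar s_i+\cc)(z\xi).
$$
The $p$ functions $z\mapsto S(\bar s_i+\cc)(z\xi)$ do not depend on $s$, and
they are continuous on $]0,1]$ and meromorphic at $0$. The function
$\la\xi,\bar s\ra$ lies in $\CQ(V)$, so it is bounded. Expanding in powers of
$z=1/t$ gives both assertions.
\end{proof}

\section{Asymptotic expansion for Riemann sums over a shifted lattice}

\subsection{The whole line}
We need just one comparison between a sum and an integral.

\begin{lemma}\label{lem:line}
Let $n\geq1$, $\phi\in\CC^n(\R)$, $a\in\R$ and $t>0$. Then
$$
\Bigl|\sum_{k\in\Z}\phi\Bigl(\frac{a+k}t\Bigr)-t\int_\R\phi\Bigr|
\leq t^{1-n}\int_\R|\phi^{(n)}|.
$$
\end{lemma}

\begin{proof}
The difference is a $1$-periodic function $F(a)$ of class $C^n$. It has mean
zero, and so do its derivatives. A $1$-periodic $C^1$ function $G$ of mean zero
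satisfies $\int_0^1|G|\leq\sup|G|\leq\int_0^1|G'|$. Hence
$\sup|F|\leq\int_0^1|F^{(n)}|\leq t^{1-n}\int_\R|\phi^{(n)}|$.
\end{proof}

\subsection{The inductive statement}
We let the lattice be shifted by any $s\in V$, so that we shall be free to
translate $\p$. For $n\geq1$ and $h\in\CC^n(V)$, consider the error
\begin{multline}\label{eq:E}
E(\p,h)=\sum_{x\in t\p\cap(\Lambda-s)}h\Bigl(\frac xt\Bigr)\\
-\sum_\f\sum_{m=0}^{n-1}t^{\dim\f-m}
\int_\f\mu(\pi_\f s+ta_\f+\cc_\f)_{[m]}(\partial)h,
\end{multline}
where $\f$ runs over the faces of $\p$. This makes sense by part (a) of the
next theorem. Throughout this section, $O(\cdot)$ is uniform in $s\in V$ and
$t\geq1$; the constants may depend on $\p$, $n$ and $h$.

\begin{theorem}\label{th:shifted}
\textup{(a)} For a pointed cone $\cc\subseteq V$ and $m\in\Z$, the component
$\mu(s+\cc)_{[m]}$ is a polynomial, and thus is zero if $m<0$. As functions of
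$s$, its coefficients belong to $\CQ(V)$.

\textup{(b)} For a semi-rational polyhedron $\p\subseteq V$, every $n\geq1$ and
every $h\in\CC^n(V)$, we have $E(\p,h)=O(t^{d-n})$.
\end{theorem}

The rest of this section proves (a) and (b) together, by induction on $d+r$,
where $r$ is the number of inequalities in \eqref{eq:p}. If $d=0$, then $\mu=1$
and $E=0$. So let $d\geq1$.

If the $u_j$ have exactly one common zero, we call it the \emph{apex} of $\p$.
The cone $\cc_\f$ is given by $|J(\f)|$ inequalities in a space of dimension
$d-\dim\f$. Therefore the induction hypothesis gives (a) for $\cc_\f$, unless
$\f$ is the apex. Let $E^*(\p,h)$ be the expression \eqref{eq:E} with the terms
of the apex left out. It is already well defined, it is linear in $h$, and it
equals $E(\p,h)$ when there is no apex.

\subsection{Summing along a line}
Suppose that the $\gamma_j$ do not span $V$. Then there is no apex, and some
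primitive vector $v\in\Lambda$ is orthogonal to all the $\gamma_j$. Let $\pi$
be the orthogonal projection on $V'=v^\perp$, and give $V'$ the lattice
$\pi\Lambda$. We have $\p=\p'+\R v$, where $\p'\subseteq V'$ is defined by the
same $r$ inequalities. The function
$$
h'(y)=\int_\R h(y+\tau v)\,d\tau
$$
belongs to $\CC^n(V')$.

The faces of $\p$ are the sets $\f=\f'+\R v$, where $\f'$ is a face of $\p'$,
and $\f$ and $\f'$ have the same transverse cone, with the same lattice. The
map $\pi$ sends $\Lambda\cap\lin(\f)$ onto $\pi\Lambda\cap\lin(\f')$ with
kernel $\Z v$, so $\int_\f P(\partial)h=\int_{\f'}P(\partial)h'$ for every
normal operator of order $<n$. The points of $\Lambda-s$ above a point
$y\in\pi\Lambda-\pi s$ form a progression $y+(c_y+\Z)v$. Thus, if
$E(\p',h')$ is formed with the shift $\pi s$,
$$
E(\p,h)-tE(\p',h')=\sum_{y\in t\p'\cap(\pi\Lambda-\pi s)}
\Bigl[\sum_{k\in\Z}h\Bigl(\frac{y+(c_y+k)v}t\Bigr)
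-th'\Bigl(\frac yt\Bigr)\Bigr].
$$
By Lemma~\ref{lem:line}, the bracket is bounded by
$$
t^{1-n}\int_\R|\partial_v^nh(y/t+\tau v)|\,d\tau\leq C\,t^{1-n}(1+|y|/t)^{-d}.
$$
Since $y$ runs in a translate of a lattice of rank $d-1$, these bounds add up
to $O(t^{d-n})$. By induction $tE(\p',h')=O(t^{d-n})$ as well. This proves (b)
for $\p$.

\subsection{Erasing an inequality}
From now on the $\gamma_j$ span $V$, so the $u_j$ have no common zero other
than the apex, if it exists. We say that $h\in\CC^n(V)$ is \emph{flat} if its
derivatives of order $0,\dots,n$ vanish at the apex. When there is no apex,
every $h$ is flat. We claim that
\begin{equation}\label{eq:flat}
E^*(\p,h)=O(t^{d-n})\quad\text{if $h$ is flat.}
\end{equation}

Away from the apex, the $2r$ functions
$$
\theta_j^\pm=\frac{\max(\pm u_j,0)^{n+1}}{|u_1|^{n+1}+\dots+|u_r|^{n+1}}
$$
are of class $C^n$ and have sum $1$. Their derivatives of order $\leq n$ are
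bounded at infinity, where the denominator is at least $c|x|^{n+1}$ for some
$c>0$. If there is an apex $a$, then $\theta_j^\pm$ is positively homogeneous
of degree $0$ in $x-a$. So, near $a$ and for $|\alpha|\leq n$,
$$
|\partial^\alpha\theta_j^\pm|\leq C|x-a|^{-|\alpha|},\qquad
\partial^\alpha h=o(|x-a|^{n-|\alpha|}).
$$
By Leibniz's rule, the derivatives of $\theta_j^\pm h$ of order $0,\dots,n$
tend to $0$ at $a$. Hence $h_j^\pm=\theta_j^\pm h$, extended by $0$ at the
apex, belongs to $\CC^n(V)$. We have $h=\sum_j(h_j^++h_j^-)$, and $h_j^\pm$
vanishes with its derivatives on the half-space $\{\pm u_j\leq0\}$.

In particular $h_j^-$ and its derivatives vanish on $\p$, so
$E^*(\p,h_j^-)=0$.

For $h_j^+$, only the open half-space $H=\{u_j>0\}$ matters, and it does not
contain the apex of $\p$. Let $\p_j$ be defined by the $r-1$ inequalities
$u_i\geq0$, $i\neq j$. Then $\p\cap H=\p_j\cap H$, and at each point of this
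set the list of vanishing forms is the same for both polyhedra. By
\S\ref{sec:faces}, the faces of $\p$ and of $\p_j$ which meet $H$ correspond to
one another, with the same intersections with $H$, the same measures and the
same transverse cones. Therefore
$$
E^*(\p,h_j^+)=E(\p_j,h_j^+),
$$
which is $O(t^{d-n})$ by induction. This proves \eqref{eq:flat}, and with it
(b) when there is no apex.

\subsection{Exponentials on a pointed cone}
Suppose finally that $\p$ has an apex $a$. Replacing $(\p,h,s)$ by
$(\p-a,\,h(a+\cdot),\,s+ta)$ changes no term of \eqref{eq:E}. As the estimate
is to be uniform in $s$, we may assume that $a=0$. Then $\p=\cc$ is a pointed
cone, $t\cc=\cc$, and all the $a_\f$ are $0$. We must prove (a) and (b) for
$\cc$.

For $\xi\in U$, choose $e_\xi\in\CC^n(V)$ equal to $\e^{\la\xi,x\ra}$ in a
neighborhood of $\cc$. For instance, take $0<\epsilon\leq1$ such that
$\la\xi,x\ra\leq-\epsilon|x|$ on $\cc$, and multiply $\e^{\la\xi,x\ra}$ by
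$\beta(\la\xi,x\ra+\epsilon\sqrt{1+|x|^2})$, where $\beta$ is smooth, equal to
$1$ on $]-\infty,2]$ and to $0$ on $[3,+\infty[$. Then
$$
E^*(\cc,e_\xi)=M(s,\cc)(\xi/t)-\sum_{\f\neq\{0\}}\sum_{k=0}^{n-1}
t^{\dim\f-k}\mu(\pi_\f s+\cc_\f)_{[k]}(\xi)\,I(\f)(\xi).
$$
On the other hand, the component of degree $m$ of the definition \eqref{eq:mu}
is
$$
\mu(s+\cc)_{[m]}(\xi)=M(s,\cc)_{[m]}(\xi)-\sum_{\f\neq\{0\}}
\mu(\pi_\f s+\cc_\f)_{[m+\dim\f]}(\xi)\,I(\f)(\xi).
$$
By Lemma~\ref{lem:M} and (a) for the cones $\cc_\f$, this quantity vanishes for
$m<-d$, and for fixed $\xi\in U$ it belongs to $\CQ(V)$ as a function of $s$.
Now expand $M(s,\cc)(\xi/t)$ by Lemma~\ref{lem:M} and compare the two formulas,
noting that $m<n-d$ implies $m+\dim\f\leq n-1$. All the coefficients are
bounded in $s$, so we get
\begin{equation}\label{eq:exp}
E^*(\cc,e_\xi)=\sum_{-d\leq m<n-d}t^{-m}\mu(s+\cc)_{[m]}(\xi)+O(t^{d-n}).
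\end{equation}

No nonzero polynomial vanishes on the open set $U$. So we can choose
$\xi_1,\dots,\xi_q\in U$ such that the evaluations at these points form a basis
of the dual of the space of polynomials of degree $\leq n$. Let $L_1,\dots,L_q$
be the dual basis, so that $P=\sum_iP(\xi_i)L_i$ whenever $\deg P\leq n$. For
any $h\in\CC^n(V)$, the function
$$
h-\sum_{i=1}^q(L_i(\partial)h)(0)\,e_{\xi_i}
$$
is flat, since applying such a $P(\partial)$ at $0$ gives
$(P(\partial)h)(0)-\sum_iP(\xi_i)(L_i(\partial)h)(0)=0$. By \eqref{eq:flat} and
\eqref{eq:exp},
\begin{equation}\label{eq:all}
E^*(\cc,h)=\sum_{-d\leq m<n-d}t^{-m}(P_{m,s}(\partial)h)(0)+O(t^{d-n}),
\end{equation}
where
$$
P_{m,s}=\sum_{i=1}^q\mu(s+\cc)_{[m]}(\xi_i)\,L_i
$$
is a polynomial with coefficients in $\CQ(V)$.

Take $h=e_\xi$ in \eqref{eq:all}, with $\xi\in U$ arbitrary, and compare with
\eqref{eq:exp}. For fixed $s$, the coefficients of the two expansions do not
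depend on $t$, so they agree. Thus the rational function $\mu(s+\cc)_{[m]}$
equals $P_{m,s}$ on $U$, hence everywhere, for $-d\leq m<n-d$. As $n$ is
arbitrary, this proves (a).

The sum in \eqref{eq:all} now consists of the terms of the apex in
\eqref{eq:E}, except those with $m\geq n-d$, which are $O(t^{d-n})$ by (a).
This proves (b), and Theorem~\ref{th:shifted} is established.\qed

\begin{remark}
By (a), $\mu(s+\cc)=g/q$ is holomorphic near $0$. Indeed $q$ divides every
homogeneous component of $g$, so $g$ vanishes on the hyperplane of any linear
factor of $q$, and these factors can be cancelled one at a time.

In \cite{BV15}, $\mu(s+\cc)$ is also described as the image of $M(s,\cc)$ under
a renormalization map. By its definition, this map acts degree by degree, fixes
polynomials, and kills $P\,I(\f)$ when $\f\neq\{0\}$ and $P$ is a polynomial on
$N_\f$. Applying it to \eqref{eq:mu} and using (a), we see that the two
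descriptions agree.
\end{remark}

\section{Local Euler-Maclaurin expansion over a semi-rational polyhedron}

\subsection{Uniqueness of step-polynomial coefficients}
The following lemma replaces the use of Kronecker's theorem in
\cite[Proposition 6.3]{BV15}.

\begin{lemma}\label{lem:step}
If a step-polynomial $F(t)$ tends to $0$ as $t\to+\infty$, then $F(t)=0$ for
all $t>0$.
\end{lemma}

\begin{proof}
Write $F(t)=P(\{c_1t\},\dots,\{c_pt\})$ and fix $t>0$. As $(\R/\Z)^p$ is a
compact group, there are integers $k_\nu\to+\infty$ such that $k_\nu c_it\to0$
modulo $\Z$ for every $i$. Put $t_\nu=(1+k_\nu)t$. If $c_it\in\Z$, then
$\{c_it_\nu\}=0=\{c_it\}$. If not, the fractional part is continuous at $c_it$,
so $\{c_it_\nu\}\to\{c_it\}$. Hence $F(t)=\lim F(t_\nu)=0$.
\end{proof}

\subsection{The theorem of Berline and Vergne}

\begin{theorem}\label{th:main}
Let $\p\subseteq V$ be a semi-rational polyhedron of dimension $\ell$.

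\textup{(i)} For every face $\f$ and $m\geq0$, the operator
$\mu(t\,\tc(\p,\f))_{[m]}(\partial)$ is normal to $\f$ and homogeneous of order
$m$, and its coefficients are step-polynomials in $t>0$. For every test
function $h$, as $t\to+\infty$ in $\R$,
\begin{multline}\label{eq:main}
\frac1{t^\ell}\sum_{x\in t\p\cap\Lambda}h\Bigl(\frac xt\Bigr)\sim\\
\sum_{k\geq0}\frac1{t^k}\sum_{\substack{\f,\ m\geq0\\ m+\ell-\dim\f=k}}
\int_\f\mu(t\,\tc(\p,\f))_{[m]}(\partial)h,
\end{multline}
in the sense that the terms with $k<K$ leave an error $O(t^{-K})$, for each
$K\geq1$.

\textup{(ii)} No other family of operators, indexed by the pairs $(\f,m)$, has
the properties in \textup{(i)}.

\textup{(iii)} If $\p$ is rational, and $q\geq1$ is an integer such that every
face of $q\p$ contains a point of $\Lambda$, the operators have period $q$ in
$t$. In particular, for a lattice polyhedron $(q=1)$ and $t\in\N$, they are the
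fixed operators $\mu(\tc(\p,\f))_{[m]}(\partial)$. These are the only operators
independent of $t$, normal to $\f$ and homogeneous of order $m$, for which
\eqref{eq:main} holds along $t\in\N$.
\end{theorem}

\begin{proof}
(i) We have $t\,\tc(\p,\f)=ta_\f+\cc_\f$, so the first assertion is
Theorem~\ref{th:shifted}(a) in the space $N_\f$. Apply
Theorem~\ref{th:shifted}(b) with $s=0$ and $n=K+d-\ell$, and divide by
$t^\ell$. The error is $O(t^{-K})$. All the terms of \eqref{eq:main} with $k<K$
occur in \eqref{eq:E}, since for them $m\leq k<n$, and the remaining face terms
contribute $O(t^{-K})$.

(ii) Let $D_{\f,m,t}$ be the difference of two such families, and put
$$
A_k(t,h)=\sum_{m+\ell-\dim\f=k}\int_\f D_{\f,m,t}\,h.
$$
This is a step-polynomial in $t$, and $\sum_{k<K}t^{-k}A_k(t,h)=O(t^{-K})$ for
all $K$. By Lemma~\ref{lem:step} and induction on $k$, we get $A_k(t,h)=0$ for
all $t>0$ and all $h$.

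Fix $k$ and $t$. Each face occurs at most once in $A_k$. If some of the
operators in $A_k$ are nonzero, take one of them, $D$, whose face $\f$ has the
largest dimension. Let $x_0$ be in the relative interior of $\f$. Every other
face through $x_0$ has larger dimension, so a small neighborhood of $x_0$ meets
no other face with a nonzero operator. Take $h(x_0+y+z)=\phi(y)\psi(z)$, for
$y\in\lin(\f)$ and $z\in N_\f$, with $\phi$ and $\psi$ supported near $0$ and
$\int\phi=1$. Since $D$ is normal, $0=A_k(t,h)=(D\psi)(0)$. The Taylor
polynomial of $\psi$ at $0$ is arbitrary, so $D=0$, a contradiction.

(iii) Here $qa_\f\in\pi_\f\Lambda$, and the elements of $\CQ(N_\f)$ are
$\pi_\f\Lambda$-periodic. Uniqueness along $\N$ is proved as in (ii), the $A_k$
being now independent of $t$.
\end{proof}

\begin{remark}
The term $k=0$ comes from $\f=\p$, for which $\cc_\p=\{0\}$. It equals
$\int_\p h$ whenever the affine span of $t\p$ meets $\Lambda$. This is always
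so if $\ell=d$, or if $\p$ is a lattice polyhedron and $t\in\N$. For the other
values of $t$, this term is $0$, as is the Riemann sum. The leading term
written $\int_\p h$ in \cite[Theorem 6.10]{BV15} has to be read in this way
when $\ell<d$.

The proof also shows that the error $O(t^{-K})$ holds for every
$h\in\CC^{K+d-\ell}(V)$.
\end{remark}

\begin{example}
For $\p=[a,+\infty[$, Example~\ref{ex:line} turns \eqref{eq:main} into
\eqref{eq:dim1}. For the triangle $x_1\geq0$, $x_2\geq0$, $x_1+x_2\leq1$, with
edges $\f_1,\f_2$ on the axes and third edge $\f_3$, the same example gives
$$
\la R_t(\p),h\ra=\int_\p h+\frac1t\Bigl(\frac12\int_{\f_1}h+\frac12\int_{\f_2}h
+\bigl(\tfrac12-\{t\}\bigr)\int_{\f_3}h\Bigr)+O(t^{-2}).
$$
When $h=1$ near $\p$, this agrees with the number
$\frac12(\lfloor t\rfloor+1)(\lfloor t\rfloor+2)$ of lattice points of $t\p$.
\end{example}

\end{document}
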